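\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\cc{{\mathbb C}}\def\rr{{\mathbb R}}\def\zz{{\mathbb Z}}\def\qq{{\mathbb Q}}\def\nn{{\mathbb N}}
\def\Ac{{\cal A}}\def\Bc{{\cal B}}\def\Rc{{\cal R}}
\def\Ga{\Gamma}\def\ga{\gamma}\def\eps{\varepsilon}\def\om{\omega}\def\te{\theta}
\def\vh{\widehat v}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\large\bf CHERN CHARACTER, STEP LOOPS,\\[1mm] AND THE EXTENSION OF CYCLIC COCYCLES}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Connes--Moscovici extension problem for arithmetic groups, such as $SL_n(\zz)$, on the Banach algebras $\Ac_\eps\subset C^*_r(\Ga)$ of elements with exponential decay rate $\eps$. The union of these algebras has the $K$-theory of $C^*_r(\Ga)$. We show that every periodic cyclic cohomology class of $\cc\Ga$ extends to every $\Ac_\eps$, compatibly in $\eps$, by an explicit cocycle of degree $O(1/\eps)$. No rapid decay property is used. For any discrete group of isometries of a Hadamard manifold of bounded curvature, a class attached to an element of finite order extends if and only if it has exponential growth. The cocycles are Chern characters of a connection built from the low Fourier modes of loops in $\Ga$. The result is optimal: for Hilbert modular groups the degree must grow like $1/\eps$, and no single holomorphically closed Fr\'echet subalgebra carries all the classes.
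\end{abstract}

\section{Introduction}

Let $\Ga$ be a discrete group. The method of Connes and Moscovici \cite{CM} for extracting numbers from $K_*(C^*_r(\Ga))$ consists in extending the cyclic cocycles of $\cc\Ga$ to a subalgebra $\Ac\subset C^*_r(\Ga)$ large enough to contain the $K$-theory classes. The \emph{extension problem} asks for the surjectivity of the restriction map
\begin{equation}\label{res}
HP^*(\Ac)\longrightarrow HP^*(\cc\Ga)\ .
\end{equation}
For the classes coming from $H^*(\Ga,\cc)$, it is solved in \cite{CM} when $\Ga$ has the rapid decay property and polynomially bounded cohomology. Extendability has since been a standing hypothesis in higher index formulas, see \cite{LP}. Classes supported on other conjugacy classes have been extended for hyperbolic groups and for groups of polynomial growth \cite{Pu1,CWXY,PSZ}.

These results leave out $SL_n(\zz)$ for $n\ge 3$, where rapid decay fails \cite{Jol}. For discrete subgroups of Lie groups the expected maps on $K$-theory do exist, by Kasparov's work \cite{K} or by the Lipschitz cocycles of Connes, Gromov and Moscovici \cite{CGM}. They are obtained through $K$-theory rather than by extending a cocycle. The corresponding Fredholm modules are $\te$-summable, with characters of infinite degree \cite[IV.9]{C2}, and for higher rank lattices they cannot be replaced by finitely summable ones \cite{Pu2}. Some hypothesis on $\Ga$ is to be expected, since a counterexample to rational injectivity of the reduced assembly map has recently appeared \cite{OA}.

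We show that cocycles of finite degree suffice for arithmetic groups. Given a length function on $\Ga$, let $\Ac_\eps$ be the Banach algebra of sums $\sum_r a_r$, with $a_r\in\cc\Ga$ supported in the ball of radius $r$ and $\sum_r e^{\eps r}\|a_r\|<\infty$ for the operator norm. Then
$$K_*(C^*_r(\Ga))=\varinjlim_{\eps\to 0}K_*(\Ac_\eps)\ .$$
We prove that (\ref{res}) is surjective for every $\Ac_\eps$, with right inverses compatible in $\eps$ and cocycles of degree $O(1/\eps)$. We also prove that in general the degree cannot stay bounded.

The formalism parallels that of Perrot's paper \cite{Pe}, which builds on Quillen \cite{Q}. There, cyclic cocycles are produced from a single connection $A$ in a differential graded (DG) algebra of cochains. One adjoins an auxiliary algebra with a trace, exponentiates the curvature, and applies the trace. The exponential is the regulator that makes the trace converge. Formally it retracts to $1$ along the path $tA$, but this retraction need not converge \cite[Remarks 2.3 and 2.6]{Pe}. We use a similar retraction to change the analytic behaviour of a cocycle without changing its class on $\cc\Ga$. Our auxiliary algebra is the de Rham algebra of a nonpositively curved manifold, and our trace is integration. A tensor $\ga_0\otimes\ldots\otimes\ga_k$ is viewed as a loop of length $L$, and the regulator forces the first $M$ Fourier modes of this loop to be small. The integration is then confined to balls of radius about $L/M$. For large $M$ their volume is beaten by the decay $e^{-\eps L}$.

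Section \ref{sloop} sets up the DG algebra of forms on step loops and the Chern character of a connection. Section \ref{scon} introduces the low frequency connection and the resulting cocycles. Section \ref{sest} proves their continuity, and shows that a class attached to an element of finite order extends if and only if it has exponential growth (Theorem \ref{t1}). Section \ref{sari} deduces the surjectivity of (\ref{res}) for arithmetic groups (Theorem \ref{t2}) and proves optimality (Proposition \ref{plow} and Example \ref{ehil}).

Several ingredients are classical. The correspondence between cyclic cochains and circle-equivariant cochains on loops is due to Jones and others \cite{Jon}. Our connection is a truncated variant of the one-form of Witten and Atiyah \cite{A}, and cutting off its curvature is a device from equivariant localization \cite{Pa}. Writing group cocycles as integrals of Thom forms follows \cite{CGM}. That raising the degree can enlarge the domain of a cocycle is already visible for the winding number on the circle \cite{C1}.

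Cochains on topological algebras are always continuous. The letter $C$ denotes constants whose value may change from line to line.

\section{Step loops and Chern character}\label{sloop}

This section is algebraic. We describe the cyclic cochains of $\cc\Ga$ attached to an element of finite order, and a commutative DG algebra that maps to them.

For a unital algebra, a $k$-cochain is a $(k+1)$-linear form $\varphi(a_0,\ldots,a_k)$ that vanishes when one of $a_1,\ldots,a_k$ equals $1$. One sets
\begin{align*}
b\varphi(a_0,\ldots,a_{k+1})&=\sum_{i=0}^k(-1)^i\varphi(\ldots,a_ia_{i+1},\ldots)+(-1)^{k+1}\varphi(a_{k+1}a_0,a_1,\ldots,a_k)\ ,\\
B\varphi(a_0,\ldots,a_k)&=\sum_{i=0}^k(-1)^{ik}\varphi(1,a_i,\ldots,a_k,a_0,\ldots,a_{i-1})\ .
\end{align*}
A \emph{periodic cochain} is a finite sum of $k$-cochains with $k$ of fixed parity. Its \emph{degree} is the largest $k$ that occurs. The cohomology for $b+B$ is $HP^*$.

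Fix $g\in\Ga$ of finite order $q$, with centralizer $Z$. The case $g=1$ is that of ordinary group cohomology. A \emph{$k$-string} is a sequence $y=(y_j)_{j\in\zz}$ in $\Ga$ with $y_{j+k+1}=gy_j$. It is determined by $(y_0,\ldots,y_k)$. Put $\ga_j=y_{j-1}^{-1}y_j$, so that
\begin{equation}\label{gam}
\ga_0=y_k^{-1}gy_0\ ,\qquad \ga_1\cdots\ga_k\ga_0=y_0^{-1}gy_0\ .
\end{equation}
This identifies $Z\backslash\Ga^{k+1}$ with the set of tuples $(\ga_0,\ldots,\ga_k)$ whose product is conjugate to $g$. We say that a cochain on $\cc\Ga$ is \emph{supported at $g$} if it vanishes on all other tuples. These cochains form a direct summand of the periodic complex. They are the $Z$-invariant functions $c(y_0,\ldots,y_k)$ that vanish when two consecutive arguments are equal, and $b$ is the usual coboundary, omitting one $y_j$ at a time. Its cohomology is $H^*(Z,\cc)$.

Call $c$ \emph{alternating} if it is antisymmetric and unchanged when any one $y_j$ is replaced by $gy_j$. Then $Bc=0$, because $\ga_0=1$ means $y_k=gy_0$. So an alternating $b$-cocycle is a periodic cocycle.

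Given a length function $\ell$ on $\Ga$, a cochain has \emph{exponential growth} if
$$|\varphi(\ga_0,\ldots,\ga_k)|\le Ce^{C(\ell(\ga_0)+\ldots+\ell(\ga_k))}\ .$$
The next lemma is part of Burghelea's computation \cite{Bu}, with attention to growth.

\begin{lemma}\label{lalt}
A periodic cocycle supported at $g$ is cohomologous to a finite sum of alternating cocycles. If it has exponential growth, they can be chosen of exponential growth. Two alternating cocycles with the same class in $H^*(Z,\cc)$ have the same periodic class.
\end{lemma}
{\it Proof:} Let $\Pi$ be antisymmetrization followed by averaging each variable over $\langle g\rangle$. It commutes with $b$ and projects onto the alternating cochains. By acyclic models, $1-\Pi=bH+Hb$, where $Hc(y_0,\ldots,y_{k-1})$ is a universal linear combination of values of $c$ on tuples taken from $\langle g\rangle\{y_0,\ldots,y_{k-1}\}$. The diameter of this set is at most $q\sum\ell(\ga_j)$. Hence $H$ preserves exponential growth, as do $\Pi$, $b$ and $B$.

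If $\varphi$ is a periodic cocycle with top component $\varphi_k$, then $b\varphi_k=0$, and $\varphi-\Pi\varphi_k-(b+B)H\varphi_k$ is a cocycle of smaller degree. Induction gives the first two assertions. Finally, if $c-c'=b\eta$ with $c,c'$ alternating, then $c-c'=(b+B)\Pi\eta$. \cqfd

Let $\Lambda_k$ be the set of nondecreasing real sequences $(s_j)_{j\in\zz}$ with $s_{j+k+1}=s_j+1$. It has coordinates $s_0,\ldots,s_k$. The slice $s_0=0$ is the simplex
$$\Delta_k=\{0\le s_1\le\ldots\le s_k\le 1\}\ ,$$
oriented by $ds_1\ldots ds_k$. A $k$-string and a point of $\Lambda_k$ define a \emph{step loop}
$$y(\sigma)=y_j\quad\mbox{for } s_j\le\sigma<s_{j+1}\ ,\qquad y(\sigma+1)=g\,y(\sigma)\ .$$
Three operations, performed periodically in $j$, leave the step loop unchanged:
\begin{itemize}
\item shifting the index $j$;
\item deleting $y_j$ on the face $s_j=s_{j+1}$;
\item forgetting $s_j$ when $y_{j-1}=y_j$ and $k\ge1$.
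\end{itemize}

\begin{definition}
Let $Y$ be a manifold with an action of $Z$. A \emph{loop form} over $Y$ is a family of smooth forms $\te_y$ on $\Lambda_k\times Y$, indexed by the $k$-strings for all $k$, whose degrees are bounded independently of $k$ and $y$. It is required to be invariant under $Z$ and under the translations $(s_j)\mapsto(s_j+h)$, and compatible with pull-back by the three operations above. We write $\Rc(Y)$ for the algebra of loop forms, and $\Rc$ when $Y$ is a point.
\end{definition}
Let $\iota$ be the contraction with $\sum_{j=0}^k\partial/\partial s_j$, and put $\delta=d-\iota$. Translation invariance gives $\delta^2=0$. Thus $\Rc(Y)$ is a $\zz_2$-graded commutative DG algebra.

\begin{proposition}\label{pint}
For $\te\in\Rc$, the formula $I(\te)(\ga_0,\ldots,\ga_k)=\int_{\Delta_k}\te_y$ defines a periodic cochain supported at $g$, and
$$(b+B)I(\te)=-I(\delta\te)\ .$$
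\end{proposition}
{\it Proof:} If $\ga_j=1$ for some $j\ge1$, the integrand is pulled back from $\Delta_{k-1}$ and the integral vanishes. Only finitely many $k$ contribute, since the degree of $\te$ is bounded.

The face $s_i=s_{i+1}$ occurs in $\partial\Delta_{k+1}$ with sign $(-1)^{i+1}$, and on this face $y_i$ is deleted. Stokes' formula gives $bI(\te)=-I(d\te)$.

By translation invariance, $\int_{\Delta_k}\iota\te_y$ is the integral of $\te_y$ over $\{-1\le s_0\le0\}\subset\Lambda_k$, oriented by $ds_0\ldots ds_k$. This domain is the union of the pieces $\{s_{i-1}\le0\le s_i\}$ for $1\le i\le k+1$. The coordinates $(s_i,\ldots,s_{i+k})$ identify the $i$-th piece with $\Delta_{k+1}$, with orientation sign $(-1)^{ik}$. Inserting a break point at $0$, with jump $1\in\Ga$, shows that this piece contributes $(-1)^{ik}I(\te)(1,\ga_i,\ldots,\ga_{i+k})$. Hence $I(\iota\te)=BI(\te)$. \cqfd

Now let $A\in\Rc(Y)$ be a real one-form, regarded as a connection. Since $A^2=0$, its curvature is
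$$F=\delta A=E+dA\ ,\qquad E=-\iota A\ .$$
Fix a smooth function $\chi$ on $\rr$ with support in $[-1,1]$ and $\chi(0)=1$. We use it in place of the exponential, and define the Chern character of $A$ to be
$$\chi(F)=\sum_{j\ge0}\frac1{j!}\,\chi^{(j)}(E)\,(dA)^j\ .$$
For the connections used below, the number of nonzero terms is bounded independently of the string. The Bianchi identity $\delta F=0$ and the chain rule give, for any smooth path of connections $A_t$,
\begin{equation}\label{trans}
\delta\chi(F_t)=0\ ,\qquad \chi(F_1)-\chi(F_0)=\delta\int_0^1\dot A_t\,\chi'(F_t)\,dt\ .
\end{equation}
These are the commutative versions of \cite[Propositions 2.1 and 2.2]{Pe}.

\section{The low frequency connection}\label{scon}

We now bring in the geometry. To an alternating cocycle $c$ we attach cocycles $\varphi_M$ of increasing degree, all cohomologous to $c$, and we locate the support of the forms that define them.

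Let $X$ be a Hadamard manifold of dimension $n$, with sectional curvatures in $[-\kappa^2,0]$. Let $\Ga$ act properly on $X$ by isometries. Fix $o\in X$ and put $\ell(\ga)=d(o,\ga o)$. Balls in $X$ have at most exponential volume growth. Packing small balls around the orbit of $o$ gives
\begin{equation}\label{count}
\#\{\ga:\ \ell(\ga)\le r\}\le Ce^{Cr}\ .
\end{equation}
Let $Y$ be the fixed point set of $g$. It is nonempty, totally geodesic and $Z$-invariant, and it is itself a Hadamard manifold. We fix an orientation of $Y$.

For $x\in X$ and $y\in\Ga$, let $v(x,y)=-\exp_x^{-1}(yo)\in T_xX$. This is the gradient in $x$ of $\frac12d(x,yo)^2$. The comparison theorems give
\begin{equation}\label{comp}
\begin{gathered}
|v(x,y)|=d(x,yo)\ ,\qquad |v(x,y)-v(x,y')|\le\ell(y^{-1}y')\ ,\\
1\le\nabla v(x,y)\le1+\kappa\,d(x,yo)\ .
\end{gathered}
\end{equation}

Fix an alternating $p$-cocycle $c$ of exponential growth, supported at $g$. We first represent it by a form on $Y$. Put $d_y(x)=(1+d(x,yo)^2)^{1/2}$. Choose a smooth $\zeta:\rr\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
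$$\tilde f_y=\prod_{y'\in\Ga}\zeta(d_y-d_{y'})\ ,\qquad f_y=\tilde f_y\Big/\sum_{y'}\tilde f_{y'}\ .$$
The products and the sum are locally finite, and the sum is at least $1$. So $(f_y)$ is a smooth equivariant partition of unity. Let $D=d(x,\Ga o)$. Only those $y$ with $d(x,yo)\le D+2$ matter at $x$. By (\ref{count}), their number and the norms $|df_y(x)|$ are at most $Ce^{CD}$. The form
\begin{equation}\label{whit}
\om=(-1)^p\sum c(y_0,\ldots,y_p)\,f_{y_0}df_{y_1}\ldots df_{y_p}\Big|_Y
\end{equation}
is $Z$-invariant. It is closed, because $bc=0$ and $\sum f_y=1$. At a point $x\in Y$, all the elements $\ga_j$ of (\ref{gam}) occurring in the sum have length at most $2D+4$. Therefore
\begin{equation}\label{mod}
|\om_x|\le Ce^{C\,d(x,\Ga o)}\qquad (x\in Y)\ .
\end{equation}

Given a step loop and $x\in Y$, put $v(\sigma)=v(x,y(\sigma))$. Then $v(\sigma+1)=g\,v(\sigma)$, so $v$ has period $q$. Its Fourier coefficients
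$$\vh_m=\frac1q\int_0^qv(\sigma)\,e^{-2\pi im\sigma/q}\,d\sigma$$
are sections of the pull-back of $TX\otimes\cc$ to $\Lambda_k\times Y$. They are \emph{linear} in the vectors $v(x,y_j)$:
\begin{equation}\label{lin}
\vh_m=\sum_{j=0}^kB_{mj}(s)\,v(x,y_j)\ ,\qquad
B_{mj}(s)=\frac1q\sum_{l=0}^{q-1}\Big(\int_{s_j+l}^{s_{j+1}+l}e^{-2\pi im\sigma/q}d\sigma\Big)g^l\ .
\end{equation}
Here $g$ acts on $TX|_Y$ as a parallel orthogonal endomorphism.

The mean $\vh_0$ is tangent to $Y$. It is the gradient on $Y$ of
$$x\longmapsto\frac12\sum_{j=0}^k(s_{j+1}-s_j)\,d(x,y_jo)^2\ ,$$
whose Hessian is at least $1$. Hence $\vh_0$ has a single zero $\beta(s)\in Y$, the barycenter of the loop. This zero is nondegenerate of index $+1$, and $|\vh_0|\ge d(x,\beta(s))$.

Let $U$ be the pull-back by $\vh_0$ of the Mathai--Quillen Thom form of $TY$, taken with support in the unit disc bundle (\cite{MQ}, \cite[\S1.6]{BGV}). It is a closed form of degree $\dim Y$. In an orthonormal frame it is a universal polynomial in $\nabla\vh_0$ and the curvature of $Y$, whose coefficients are smooth functions of $\vh_0$ supported in $|\vh_0|\le1$. Since $\vh_0$ is unchanged by translations, $\iota U=0$. By the preceding paragraph, the support of $U$ is proper over $\Lambda_k$ and
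$$\int_YU=1\ .$$
We integrate with the $Y$-directions placed last, so that $\int_Y$ commutes with $\delta$. An element of $Z$ that reverses the orientation of $Y$ changes the signs of both $U$ and $\int_Y$. Thus $\te\mapsto\int_Y\te\,U$ is a chain map $\Rc(Y)\to\Rc$. It plays the role of the trace.

\begin{definition}
For an integer $M\ge0$, the \emph{low frequency connection} is
$$A_M=\sum_{m=1}^M\frac q{2\pi m}\,{\rm Im}\,\langle\vh_m,\nabla\vh_m\rangle\ \in\Rc(Y)\ ,$$
where the hermitian product is antilinear in the first variable. With $F_M=\delta A_M$, we set
$$\varphi_M=I\Big(\int_Y\chi(F_M)\,\om\,U\Big)\ .$$
\end{definition}
Translation by $h$ multiplies $\vh_m$ by $e^{-2\pi imh/q}$. So $A_M$ is translation invariant, and the scalar part of its curvature is
$$E_M=-\iota A_M=\sum_{m=1}^M|\vh_m|^2\ .$$
For $M'\ge M$, let $F_t$ be the curvature of $(1-t)A_M+tA_{M'}$, and put
$$\psi_{M,M'}=-I\Big(\int_0^1dt\int_Y(A_{M'}-A_M)\,\chi'(F_t)\,\om\,U\Big)\ .$$

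\begin{proposition}\label{pcoc}
The cochain $\varphi_M$ is a periodic cocycle on $\cc\Ga$ of degree at most $n(2M+1)$, cohomologous to $c$. Moreover $\varphi_{M'}-\varphi_M=(b+B)\psi_{M,M'}$.
\end{proposition}
{\it Proof:} The forms $A_M$, $E_M$, $\om$ and $U$ are pulled back by $(x,\vh_0,\ldots,\vh_M)$ from the total space of the bundle $TY\oplus(TX\otimes\cc)^M$ over $Y$. This space has dimension $2\dim Y+2nM$. Hence $\chi(F_M)$ is a loop form, and after integration over $Y$ the degree is at most $\dim Y+2nM$. The same argument shows that $\psi_{M,M'}$ has finite degree. Proposition \ref{pint} and (\ref{trans}) now give the cocycle property and the last assertion.

It remains to compare $c$ with $\varphi_0=I(\int_Y\om\,U)$. For $y\in\Ga$, let $t_y$ be the proportion of the period $[0,q]$ that the step loop spends at $y$. Both $(f_y)$ and $(t_y)$ are $Z$-equivariant, translation invariant partitions of unity on $\Lambda_k\times Y$. Let $\om'\in\Rc$ be given by (\ref{whit}) with $t_y$ in place of $f_y$. Apply (\ref{whit}) to the linear interpolation between the two partitions, and integrate over the parameter. This gives $\om-\om'=d\eta$ with $\eta\in\Rc(Y)$ and $\iota\eta=0$. Since $\int_YU=1$, the cocycle $\varphi_0$ is cohomologous to $I(\om')$.

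The form $\om'$ has degree $p$. As $c$ is alternating, its restriction to $\Delta_p$ is $p!\,c(y_0,\ldots,y_p)\,ds_1\ldots ds_p$. Hence $I(\om')=c$. \cqfd

The effect of the regulator is the following.

\begin{lemma}\label{lsup}
There is a universal constant $c_1$ with the following property. Suppose that $\sum_{j=0}^k\ell(\ga_j)\le L$ and $M\ge1$. If $|\vh_0|\le1$ and $E_M\le1$ at a point $(s,x)$, then
$$\min_{0\le j\le k}d(x,y_jo)\le2+c_1qL/M\ .$$
\end{lemma}
{\it Proof:} Choose a Schwartz function $K$ on $\rr$ whose Fourier transform is supported in $[-1,1]$ and satisfies $|\widehat K|\le\widehat K(0)=1$. Put $c_1=\int|uK(u)|\,du$ and
$$w(\sigma)=\int K(u)\,v(\sigma-qu/M)\,du\ .$$
The Fourier coefficients of $w$ are $\widehat K(m/M)\,\vh_m$. So the mean of $|w|^2$ is at most $|\vh_0|^2+2E_M\le3$.

By (\ref{comp}), the jumps of $v$ in a unit interval have total size at most $L$. The mean of $|v(\sigma-h)-v(\sigma)|$ is therefore at most $|h|L$, and the mean of $|v-w|$ is at most $c_1qL/M$. Hence the mean of $|v|$ is at most $2+c_1qL/M$. This mean is a convex combination of the numbers $d(x,y_jo)$. \cqfd

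\section{Continuity}\label{sest}

In this section we estimate $\varphi_M$ in terms of operator norms and prove the extension theorem. Two facts are used. Formula (\ref{lin}) separates the variables $y_j$, and Lemma \ref{lsup} bounds the rank of the operators whose trace is taken.

Write $\|\cdot\|$ for the norm of $C^*_r(\Ga)$, and $\cc\Ga_r$ for the span of $\{\ga:\ \ell(\ga)\le r\}$.

\begin{definition}
For $\eps>0$, $\Ac_\eps$ is the set of $a\in C^*_r(\Ga)$ for which
$$\|a\|_\eps=\inf\Big\{\sum_{r\in\nn}e^{\eps r}\|a_r\|\ :\ a=\sum_ra_r\ ,\ a_r\in\cc\Ga_r\Big\}$$
is finite.
\end{definition}
This is a Banach algebra in which $\cc\Ga$ is dense. For $a\in\cc\Ga$ the infimum may be taken over finite decompositions. Indeed, for large $N$ the tail $\sum_{r>N}a_r$ lies in $\cc\Ga_N$, and $e^{\eps N}$ times its norm tends to $0$.

For $\eps'<\eps$ the inclusion $\Ac_\eps\subset\Ac_{\eps'}$ is contractive. Moreover $\|a\|_{\eps'}\to\|a\|$ as $\eps'\to0$; this is clear on $\cc\Ga$ and follows on $\Ac_\eps$ by density. So $C^*_r(\Ga)$ is the Banach algebra inductive limit of the $\Ac_\eps$, and continuity of $K$-theory gives
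\begin{equation}\label{klim}
K_*(C^*_r(\Ga))=\varinjlim_{\eps\to0}K_*(\Ac_\eps)\ .
\end{equation}

\begin{proposition}\label{pest}
There is a constant $C_0$, independent of $M$ and $M'$, with the following property. Let $1\le M\le M'$, and let $\psi$ be $\varphi_M$ or $\psi_{M,M'}$. Then for $a_j\in\cc\Ga_{r_j}$ and $L=r_0+\ldots+r_k$,
$$|\psi(a_0,\ldots,a_k)|\le C'(1+L)^{C'}e^{C_0L/M}\,\|a_0\|\cdots\|a_k\|\ ,$$
where $C'$ may depend on $M$ and $M'$.
\end{proposition}
{\it Proof:} Take $\psi=\varphi_M$ first. Write the top degree part of $\chi(F_M)\,\om\,U$ on $\Delta_k\times Y$ as $h(s,x;y_0,\ldots,y_k)\,ds\,dx$. The function $h$ is invariant under the diagonal action of $Z$ on $x$ and $y$. Choose a Borel function $\rho\ge0$ on $Y$ with $\sum_{z\in Z}\rho(zx)=1$. Unfolding the sum over $Z\backslash\Ga^{k+1}$ gives
$$\psi(a_0,\ldots,a_k)=\int_{\Delta_k}\int_Y\rho(x)\,S(s,x)\,dx\,ds\ ,$$
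$$S(s,x)=\sum_{y\in\Ga^{k+1}}a_1(y_0^{-1}y_1)\cdots a_k(y_{k-1}^{-1}y_k)\,a_0(y_k^{-1}gy_0)\,h(s,x;y)\ .$$
Fix $(s,x)$ and put
$$R=2+c_1qL/M\ ,\qquad P_x=\{y\in\Ga:\ d(x,yo)\le R\}\ .$$

i) \emph{Localization.} By Lemma \ref{lsup}, every nonzero term of $S$ has some $y_j\in P_x$. All the points $y_io$ then lie within $R+L$ of $x$. We split $S$ into $k+1$ sums according to the first index $j$ with $y_j\in P_x$, and in each sum we impose $d(x,y_io)\le R+L$ for all $i$. This multiplies $h$ by a product of indicator functions, each depending on a single variable $y_i$. The factor in the variable $y_j$ is supported in $P_x$.

ii) \emph{Separation of variables.} Work in orthonormal frames at $x$. The form $dA_M$ is a polynomial in the $\vh_m$, the $\nabla\vh_m$, their conjugates and the curvature tensor of $X$, which is bounded. By (\ref{lin}) and the description of $U$, the function $h$ is a finite sum of terms
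$$\alpha(s,x)\ \mu(y)\ \Phi(\vh_0,\ldots,\vh_M)\ .$$
Here $|\alpha(s,x)|\le C'|\om_x|$. The factor $\mu$ is a monomial in the components of the $v(x,y_i)$ and $\nabla v(x,y_i)$. The function $\Phi$ is smooth and compactly supported on a Euclidean space. Both $\mu$ and $\Phi$ are taken from finite lists independent of $(s,x)$.

Write $\Phi$ as the integral of its Fourier transform against characters. By (\ref{lin}), a character evaluated at $(\vh_0,\ldots,\vh_M)$ is a product of unimodular functions of the separate variables $y_i$. The monomial $\mu$ is also a product of functions of single variables. On the range fixed in i), the product of their sup norms is at most $C'(1+L)^{C'}$, by (\ref{comp}).

Consequently $S(s,x)$ is an integral, against a complex measure of total variation at most $C'(1+L)^{C'}|\om_x|$, of traces on $\ell^2(\Ga)$ of the form
$${\rm Tr}\,(u_0T_1u_1T_2\cdots T_ku_kT_0)\ .$$
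The $u_i$ are multiplication operators of norm at most $1$, and one of them is supported in $P_x$. For $i\ge1$, $T_i$ has matrix $a_i(y^{-1}y')$, and $T_0$ has matrix $a_0(y^{-1}gy')$. Thus $T_i$ is the image of $a_i$ in the right regular representation, composed for $i=0$ with a left translation. So $\|T_i\|=\|a_i\|$, and each trace is at most $\#P_x\prod\|a_i\|$ in absolute value. We obtain
\begin{equation}\label{point}
|S(s,x)|\le C'(1+L)^{C'}\,|\om_x|\,\#P_x\,\prod_i\|a_i\|\ .
\end{equation}

iii) \emph{Integration.} If $P_x$ is nonempty, then $|\om_x|\le Ce^{CR}$ by (\ref{mod}). Moreover
$$\int_Y\rho(x)\,\#P_x\,dx=\sum_{y\in Z\backslash\Ga}{\rm vol}\big(Y\cap B(yo,R)\big)\ .$$
Each set in this sum lies in a ball of $Y$ of radius $2R$, so its volume is at most $Ce^{CR}$. If it is nonempty, then $\ell(y^{-1}gy)\le2R$. The map $y\mapsto y^{-1}gy$ is injective on $Z\backslash\Ga$, so by (\ref{count}) there are at most $Ce^{CR}$ nonzero terms. None of the constants in this step depends on $M$. Together with (\ref{point}) and the value of $R$, this proves the estimate for $\varphi_M$.

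For $\psi_{M,M'}$ we argue in the same way for each $t\in[0,1]$. The scalar part of $F_t$ is $E_M+t(E_{M'}-E_M)\ge E_M$, so Lemma \ref{lsup} applies with the same $R$. In ii), the functions $\Phi$ are evaluated at
$$(\vh_0,\ldots,\vh_M,\sqrt t\,\vh_{M+1},\ldots,\sqrt t\,\vh_{M'})$$
and do not themselves depend on $t$. The bounds are therefore uniform in $t$. \cqfd

We can now state the extension theorem.

\begin{theorem}\label{t1}
Let $\Ga$ act properly by isometries on a Hadamard manifold $X$ of bounded sectional curvature, and put $\ell(\ga)=d(o,\ga o)$. Let $\xi\in HP^i(\cc\Ga)$ be a class supported at an element of finite order. The following are equivalent:
\begin{itemize}
\item[a)] $\xi$ has a representative of exponential growth;
\item[b)] for some $\eps>0$, $\xi$ is the restriction of a class in $HP^i(\Ac_\eps)$;
\item[c)] there is a constant $C$ such that, for every $\eps\in(0,1]$, $\xi$ is the restriction of a class $\xi_\eps\in HP^i(\Ac_\eps)$ represented in degree at most $C/\eps$.
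\end{itemize}
When they hold, the $\xi_\eps$ can be chosen compatible with the inclusions $\Ac_\eps\subset\Ac_{\eps'}$. Their pairings with $K$-theory then define a homomorphism $K_i(C^*_r(\Ga))\to\cc$.
\end{theorem}
{\it Proof:} Clearly c) implies b). Since $\|\ga\|_\eps\le e^{\eps(\ell(\ga)+1)}$, b) implies a).

Assume a). By Lemma \ref{lalt} we may suppose that $\xi$ is represented by an alternating cocycle $c$ of exponential growth. Let $M'\ge M>C_0/\eps$, and let $\psi$ be $\varphi_M$ or $\psi_{M,M'}$. For $a_j\in\cc\Ga_{r_j}$, Proposition \ref{pest} gives
$$|\psi(a_0,\ldots,a_k)|\le C''\prod_je^{\eps r_j}\|a_j\|\ .$$
Summing over finite decompositions shows that $\psi$ is bounded for $\|\cdot\|_\eps$, so it extends to $\Ac_\eps$. The identities $(b+B)\varphi_M=0$ and $\varphi_{M'}-\varphi_M=(b+B)\psi_{M,M'}$ extend by density.

Thus the class $\xi_\eps$ of $\varphi_M$ in $HP^i(\Ac_\eps)$ is independent of $M>C_0/\eps$. This gives compatibility in $\eps$. By Proposition \ref{pcoc}, $\xi_\eps$ restricts to $\xi$, and the smallest admissible $M$ gives the bound on the degree. The last assertion follows from (\ref{klim}). \cqfd

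The theorem applies to every discrete subgroup of $GL_N(\rr)$, with $X=GL_N(\rr)/O(N)$. For $c=1$ it extends the periodic class of the trace $a\mapsto\sum_{\ga\sim g}a(\ga)$, whatever the growth of the conjugacy class of $g$.

\begin{remark}\textup{
Proposition \ref{pest} does not cover the transgression $\psi_{0,M}$ down to the zero connection, and we do not claim that extensions are unique. In particular, for $g=1$ and $c=1$ we do not claim that $\varphi_M$ is cohomologous on $\Ac_\eps$ to the canonical trace.}
\end{remark}

\section{Arithmetic groups}\label{sari}

We now show that Theorem \ref{t1} covers the whole periodic cyclic cohomology of an arithmetic group, and that its bound on the degree has the right order.

Let $\mathbf G$ be a connected semisimple algebraic group over $\qq$, let $\Ga\subset\mathbf G(\qq)$ be an arithmetic subgroup, and let $X$ be the symmetric space of $\mathbf G(\rr)$. Choose a rational embedding $\mathbf G\subset SL_N$ with $\Ga\subset SL_N(\zz)$. For $g\in\Ga$ of finite order, let $\mathbf H$ be the identity component of its centralizer in $\mathbf G$. This is a reductive $\qq$-group. The group $\mathbf H(\rr)$ acts transitively on $Y$, and $Z\cap\mathbf H(\qq)$ is arithmetic and of finite index in $Z$. Fix $o'\in Y$. We use three known results.

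\begin{itemize}
\item[(1)] \emph{Reduction theory} \cite{Bo1}. The group $\Ga$ has finitely many conjugacy classes of elements of finite order. Every point of $Y$ is $Z$-equivalent to a point $fawo'$, where $f$ lies in a fixed finite subset of $\mathbf H(\qq)$, $a$ is a real point of a fixed $\qq$-split torus of $\mathbf H$, and $w$ lies in a fixed compact subset of $\mathbf H(\rr)$.
\item[(2)] \emph{Moderate growth} \cite{Bo2}. Every class in $H^*(Z,\cc)$ is represented by a closed $Z$-invariant form $\alpha$ on $Y$ with $|\alpha_{ho'}|\le C\|h\|^C$ for $h\in\mathbf H(\rr)$. One passes from $Z\cap\mathbf H(\qq)$ to $Z$ by averaging.
\item[(3)] \emph{Elements of infinite order} \cite{Bu,E}. The group $HC^k(\cc\Ga)$ is a product over the conjugacy classes of $\Ga$. If $\Ga$ is linear in characteristic zero and has finite rational homological dimension $d$, the factors belonging to elements of infinite order vanish for $k>d$.
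\end{itemize}

\begin{theorem}\label{t2}
Let $\Ga$ be an arithmetic subgroup of a connected semisimple $\qq$-group. For every $\eps\in(0,1]$ the restriction map
$$HP^*(\Ac_\eps)\longrightarrow HP^*(\cc\Ga)$$
is surjective. It has linear right inverses that are compatible in $\eps$ and are given by cocycles of degree at most $C/\eps$, with $C$ independent of $\eps$.
\end{theorem}
{\it Proof:} The rational homological dimension of $\Ga$ is at most $\dim X$. By (1), (3) and Lemma \ref{lalt}, $HP^*(\cc\Ga)$ is spanned by alternating cocycles supported at finitely many elements $g$ of finite order. It is finite-dimensional, since each $H^*(Z,\cc)$ is. We shall apply Theorem \ref{t1} to a basis. By the last assertion of Lemma \ref{lalt}, it suffices to represent each class of $H^p(Z,\cc)$ by an alternating cocycle of exponential growth.

Take a form $\alpha$ as in (2). We claim that it satisfies (\ref{mod}). For $h\in\mathbf G(\rr)$, let $m(h)$ be the length of a shortest nonzero vector in $h^{-1}\zz^N$. Since $m(\ga h)=m(h)$ for $\ga\in\Ga$, and $m(h)\ge\|h\|^{-1}$, we have
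$$m(h)^{-1}\le Ce^{C\,d(ho',\Ga o)}\ .$$
Now let $h=faw$ as in (1). The torus containing $a$ is diagonal in a fixed rational basis. Applying $a^{-1}$ to a fixed multiple of the basis vector on which $a$ is largest gives $m(h)\le C\|a\|^{-1}$. Hence $\|h\|\le C\|a\|\le Ce^{Cd(ho',\Ga o)}$. The claim follows from (2) and the $Z$-invariance of $\alpha$.

Put $c(y_0,\ldots,y_p)=\int_{\Delta_p}\beta^*\alpha$, with $\beta$ the barycenter map of section \ref{scon}. The point $\beta(s)$ depends only on the cosets $\langle g\rangle y_j$ and their weights $s_{j+1}-s_j$, so $c$ is alternating. The simplices $\beta$ are $Z$-equivariant and compatible with faces. By de Rham's theorem, $c$ is a cocycle representing the class of $\alpha$ up to sign.

Let $L=\sum\ell(\ga_j)$. The point $\beta(s)$ is the barycenter in $X$ of a $g$-invariant measure on $\langle g\rangle\{y_0o,\ldots,y_po\}$. So it lies within $qL$ of each $y_jo$. Differentiating the equation $\vh_0=0$ and using $\nabla v\ge1$ gives $|\partial\beta/\partial s_j|\le L$. Thus $|c|\le CL^pe^{CqL}$. \cqfd

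\begin{remark}\textup{
Theorem \ref{t2} supplies the extension step of the Connes--Moscovici method for all these groups. The Novikov conjecture for them is Kasparov's theorem \cite{K}. What is new here is that the maps on $K_*(C^*_r(\Ga))$ can be given by cyclic cocycles of finite degree.}
\end{remark}

We turn to optimality. Groups of the form $\zz^2\rtimes\zz$ are a known source of cohomology that is not polynomially bounded \cite{Gr,JOR}. The same distortion obstructs extension in every fixed degree.

\begin{proposition}\label{plow}
Let $\Ga$ be a group with a proper length function $\ell$. Suppose that $\Ga$ contains a subgroup $\zz^2$ normalized by an element $t$, which acts on it by a matrix in $SL_2(\zz)$ with an eigenvalue $\lambda>1$. Let $c$ be an alternating $2$-cocycle, supported at $1$, whose class restricts nontrivially to $\zz^2$. Let $\varphi$ be a periodic cocycle of degree $k$ on $\cc\Ga$, cohomologous to $c$.
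\begin{itemize}
\item[i)] If $\varphi$ extends to $\Ac_\eps$, then $k+1\ge\dfrac{\log\lambda}{2\eps\,\ell(t)}$.
\item[ii)] $\varphi$ extends to no Fr\'echet algebra $\Bc\supset\cc\Ga$ that is continuously embedded in $C^*_r(\Ga)$ and stable under holomorphic functional calculus.
\end{itemize}
\end{proposition}
{\it Proof:} Fix a nontrivial $u\in\zz^2\subset\Ga$, and consider the endomorphisms
$$f_N:\zz^2\to\zz^2\ ,\qquad f_N(a,b)=u^a\,t^Nu^bt^{-N}\ .$$
Since $\lambda$ is irrational, $u$ is not an eigenvector. Hence $|\det f_N|\ge C^{-1}\lambda^N$ for $N\ge1$. On $\cc[\zz^2]$, the cocycle $f_N^*\varphi$ is cohomologous to $(\det f_N)\,c$.

The periodic cyclic homology of $\cc[\zz^2]$ is the de Rham cohomology of the two-torus, and $c$ pairs with it as a nonzero multiple of the fundamental class. Fix a periodic cycle $z$ with $\langle c,z\rangle=1$. Then
$$\langle\varphi,f_{N*}z\rangle=\det f_N\ .$$
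Only the components of $z$ of degree at most $k$ enter, and they involve finitely many elements of $\zz^2$. If $\varphi$ extends to $\Ac_\eps$ or to $\Bc$, there is therefore a continuous seminorm $|\cdot|$ with
\begin{equation}\label{low}
\lambda^N\le C\big(1+|t^N|\,|t^{-N}|\big)^{k+1}\qquad\mbox{for all } N\ge1\ .
\end{equation}
In $\Ac_\eps$ we have $\|t^{\pm N}\|_\eps\le e^{\eps(N\ell(t)+1)}$, which gives i).

In $\Bc$ the group of invertible elements is open, so inversion is continuous. The functions $\zeta\mapsto(1-\zeta t^{\pm1})^{-1}$ are then holomorphic from the open unit disc to $\Bc$. By Cauchy's estimates, $|t^{\pm N}|$ grows subexponentially. This contradicts (\ref{low}) and proves ii). \cqfd

\begin{example}\label{ehil}\textup{
Let $\Ga$ be a torsion-free congruence subgroup of $SL_2({\cal O})$, where $\cal O$ is the ring of integers of a real quadratic field. Then $\Ga\backslash X$ is the interior of a compact oriented four-manifold $W$. Its boundary components are torus bundles over the circle with hyperbolic monodromy, and $H_1(W,\cc)=0$ \cite{Fr}. By duality $H^3(W,\partial W;\cc)=0$, so $H^2(\Ga,\cc)\to H^2(\partial W,\cc)$ is onto. The monodromies have determinant $1$, so the area class of a torus fiber extends to its boundary component, and hence to $\Ga$. Proposition \ref{plow} applies to this class.}

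\textup{Together with Theorem \ref{t2}, this shows that for small $\eps$ the least degree in which the class extends to $\Ac_\eps$ lies between two positive multiples of $1/\eps$. For these groups the extension problem has a negative answer on every holomorphically closed Fr\'echet subalgebra, and a positive answer on every $\Ac_\eps$.}
\end{example}

\end{document}
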